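\documentclass[aps,preprint,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Antisymmetric tensor effects on rotating black holes, their shadows and quasinormal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This study extends the Kalb--Ramond black hole, with its shadow and quasinormal frequencies, to nonzero spin $a$. In the metric formulation, the field equations had been solved only to first order in $a$, where the shadow is still a circle. We solve them in closed form through second order, exactly in the Lorentz--violating parameter $\lambda<1$, both without a cosmological constant and with a negative one. At $\lambda=1/2$ the solution is exact for every spin. For $\Lambda=0$ and $0\neq\lambda<1/2$, we prove that it continues uniquely to all orders in $a$, as a formal series with a regular horizon and the asymptotics of the static black hole. At second order the shadow is an ellipse, whose axes we find explicitly. A small positive $\lambda$ makes it flatter than the Kerr shadow. We also obtain the radial equation for scalar perturbations and its eikonal spectrum. Rotation reduces the damping by an amount proportional to $(1-2\lambda)/(1-\lambda)$.
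\end{abstract}
\maketitle

\section{Introduction}

Local Lorentz invariance is one of the best tested principles of physics, but it need not survive in a quantum theory of gravity. It is broken spontaneously whenever a tensor field acquires a vacuum expectation value \cite{KS}. The vector realization, known as bumblebee gravity, has a Schwarzschild--like solution \cite{Casana}, and rotating geometries can be generated from Kerr by a disformal transformation \cite{Poulis}.

A second realization uses the antisymmetric Kalb--Ramond (KR) field \cite{KR}, coupled to the Ricci tensor \cite{ABK}. Yang et al.\ found its static black holes \cite{Yang}. Ara\'ujo Filho, Reis and Hassanabadi \cite{ARH} showed that the Lorentz--violating parameter $\lambda$ shrinks their shadow and increases the damping of their scalar quasinormal modes. Other perturbing fields were treated in Ref.~\cite{Guo}.

Astrophysical black holes rotate. Kerr--like metrics built from static seeds are often compared with observations \cite{Kumar,Nengroo}. To our knowledge, however, the furthest that the field equations have been integrated from the solution of Ref.~\cite{Yang} is the first order in the spin, by Liu, Wu and Wang \cite{LWW}. The quasinormal modes are known to the same order \cite{Deng}. This does not determine the shape of the shadow or the spin dependence of the eikonal damping, since both begin at second order.

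Recently, an exact rotating solution was obtained in the Palatini formulation, for a two--form of positive norm \cite{Palatini}. That theory is governed by an auxiliary Einstein metric \cite{She,Palatini} and is not equivalent to the one considered here. In the metric formulation, Yu et al.\ \cite{Yu} derived the coupled odd--parity perturbations of the static solution and found a ghost for $0\neq\lambda<1/2$. Our results concern stationary solutions and test fields, and do not remove that ghost.

In this work, we borrow the auxiliary metric of the Palatini theory and compute the terms by which the metric theory differs from Einstein gravity. They lead to the rotating solution through second order in the spin, to an exact solution at $\lambda=1/2$, and to an existence and uniqueness theorem at all orders. We then derive the shadow and the quasinormal frequencies through second order.

\section{The rotating antisymmetric black hole solution}

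Our starting point is the action \cite{ABK,Yang}
\begin{equation}\label{action}
S=\frac{1}{16\pi}\int\dd^4x\sqrt{-g}\left[R-2\Lambda-\frac16H^2-\sigma\,(B_{\mu\nu}B^{\mu\nu}+b^2)+\xi_2B^{\rho\mu}B^{\nu}{}_{\mu}R_{\rho\nu}\right],
\end{equation}
where $H=\dd B$ and $H^2=H_{\mu\nu\rho}H^{\mu\nu\rho}$. The Lagrange multiplier $\sigma$ is the potential that Refs.~\cite{Yang,ARH} use for $\Lambda\neq0$, and we use it throughout. With this choice, a coupling $\xi_3B_{\mu\nu}B^{\mu\nu}R$ only rescales the constants. The solutions are the critical points of the action among fields with $B_{\mu\nu}B^{\mu\nu}=-b^2$, and $\sigma$ follows by contracting the two--form equation with $B$.

We assume $\lambda\equiv\xi_2b^2/2<1$ and define
\begin{equation}
\alpha=1-\lambda,\qquad \gamma=\frac{1-2\lambda}{1-\lambda},\qquad \M=\alpha M,\qquad F=1-\frac{2\M}{r}-\frac{\Lambda r^2}{3}.
\end{equation}
The static solution is $\dd s^2=-F\dd t^2+\alpha\,\dd r^2/F+r^2\dd\Omega^2$. The time coordinate of Ref.~\cite{ARH} is $\sqrt\alpha\,t$, and $M$ is the mass parameter used there.

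Every two--form of norm $-b^2$ can be written in an orthonormal coframe as
\begin{equation}
B=\sqrt{b^2/2+\chi^2}\;e^0\wedge e^1+\chi\,e^2\wedge e^3 .
\end{equation}
Let $P=-(e^0)^2+(e^1)^2$ and $Q=(e^2)^2+(e^3)^2$, so that $g=P+Q$. Then
\[
\xi_2B^{\rho\mu}B^\nu{}_\mu=-\lambda P^{\rho\nu}+\xi_2\chi^2(Q-P)^{\rho\nu}.
\]
We introduce the auxiliary metric and the twists of the two planes,
\begin{equation}
h=\alpha^{-1}P+Q,\qquad T_P=Q\,[e_0,e_1],\qquad T_Q=P\,[e_2,e_3].
\end{equation}

To express the action through $h$, put $c_{ijk}=g([e_i,e_j],e_k)$ and let $\simeq$ denote equality up to a divergence. For any vector, $R_{\mu\nu}v^\mu v^\nu\simeq(\nabla\cdot v)^2-\nabla_\mu v^\nu\nabla_\nu v^\mu$. Splitting $\nabla e_i$ into its symmetric and antisymmetric parts gives
\begin{equation}\label{ric}
\mathrm{Ric}(e_i,e_i)\simeq\sum_{j<k,\;j,k\neq i}\left[2c_{ijj}c_{ikk}+\tfrac12c_{jki}^2-\tfrac12(c_{ijk}+c_{ikj})^2\right].
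\end{equation}
We have used Euclidean notation, in which each contracted pair of indices $0$ is understood to carry a minus sign. A related integral formula for two orthogonal distributions is due to Walczak \cite{Walczak}.

Now $R-\lambda P^{\mu\nu}R_{\mu\nu}=\sum_i\beta_i\,\mathrm{Ric}(e_i,e_i)$, with $\beta=(\alpha,\alpha,1,1)$. The vectors $\sqrt{\beta_i}\,e_i$ are orthonormal for $h$, their structure functions are $c_{ijk}\sqrt{\beta_i\beta_j/\beta_k}$, and $\sqrt{-g}=\alpha\sqrt{-h}$. We apply Eq.~\eqref{ric} to both metrics and subtract. The terms $c_{ijj}c_{ikk}$ and the cross terms $c_{ijk}c_{ikj}$ cancel, leaving
\[
R-\lambda P^{\mu\nu}R_{\mu\nu}-R(h)\simeq\frac12\sum_i\sum_{j<k}\frac{(\beta_i-\beta_j)(\beta_i-\beta_k)}{\beta_i}\,c_{jki}^2 .
\]
Only $(j,k)=(0,1)$ and $(2,3)$ contribute. The Lagrangian is therefore $\alpha\sqrt{-h}\,\mathcal L$, with
\begin{equation}\label{master}
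\mathcal L= R(h)-2\Lambda+\frac{\lambda^2}{2}\left(\frac{|T_Q|^2}{\alpha}-|T_P|^2\right)+\xi_2\chi^2(Q-P)^{\mu\nu}R_{\mu\nu}-\frac16H^2 .
\end{equation}
Apart from $R(h)$, all curvatures and norms here refer to $g$.

We look for fields that are stationary, axisymmetric and circular, the last meaning invariant under $(t,\phi,B)\to(-t,-\phi,-B)$. The field equations inherit these symmetries, so it is enough to vary within this class. In it, $e^0,e^3$ are combinations of $\dd t,\dd\phi$, and $e^1,e^2$ are combinations of $\dd r,\dd\theta$.

Consider first the fields with
\begin{equation}\label{restricted}
\chi=0,\qquad e^0=N\dd t,\qquad e^3=\sqrt{g_{\phi\phi}}\,(\dd\phi-\varpi\,\dd t).
\end{equation}
They have $T_Q=0$ and $|T_P|^2=g_{\phi\phi}(e_1\varpi)^2/N^2$. The function $\varpi$ enters $R(h)$ only through the Kaluza--Klein term $g_{\phi\phi}[\alpha^2(e_1\varpi)^2+\alpha(e_2\varpi)^2]/(2N^2)$. Since $\alpha^2-\lambda^2=\alpha\gamma$, Eq.~\eqref{master} becomes
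\begin{equation}\label{reduced}
\mathcal L=R(\hat h)-2\Lambda+\frac{\lambda^2g_{\phi\phi}}{2\alpha N^2}(e_2\varpi)^2-\frac16H^2,
\end{equation}
where $\hat h$ is $h$ with $\varpi$ replaced by $\sqrt{\gamma/\alpha}\,\varpi$. Only the square of this factor appears, so $\gamma\le0$ is allowed.

The last two terms are squares. If $e_2\varpi=0$ and $H=0$, the equations obtained by varying $N$, $g_{\phi\phi}$, $e^1$ and $e^2$ are thus Einstein's equations for $\hat h$. We meet both conditions by taking
\begin{equation}\label{conditions}
\varpi=\frac{2\M a}{r^3},\qquad e^1=\frac{\sqrt\alpha}{N}\,\dd r,\qquad e^2\propto\dd\theta,
\end{equation}
because then $B=b\sqrt{\alpha/2}\;\dd t\wedge\dd r$. In the time $\bar t=t/\sqrt\alpha$, the metric $\hat h$ has the frame dragging of a Kerr--(anti--)de Sitter black hole \cite{Carter} of mass $\M$ and squared spin
\begin{equation}
\epsilon=\gamma a^2 .
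\end{equation}
It remains to write that Einstein metric in coordinates adapted to Eq.~\eqref{conditions}.

In Boyer--Lindquist coordinates $(R,\Theta)$, with $s=\sin^2\Theta$ and $F=F(R)$, its lapse and diagonal components are, to first order in $\epsilon$,
\begin{align*}
\hat N^2&=F+\epsilon\left[\frac{2\M}{R^3}-\frac{F(1-F)s}{R^2}\right],&
\hat N^2\hat h_{RR}&=1+\epsilon\,\frac{(F-2)s}{R^2},\\
\frac{\hat h_{\Theta\Theta}}{R^2}&=1+\epsilon(1-s)\left(\frac1{R^2}-\frac\Lambda3\right),&
\frac{\hat h_{\phi\phi}}{R^2s}&=1+\epsilon\left(\frac1{R^2}-\frac\Lambda3+\frac{2\M s}{R^3}\right).
\end{align*}
Substitute $R=r-\epsilon\,w(r)\sin^2\theta$ and $\Theta=\theta-\epsilon\,z(r)\sin\theta\cos\theta$. The conditions $\hat N^2\hat h_{rr}=1$ and $\hat h_{r\theta}=0$ read $w'=(F-2)/(2r^2)$ and $z'=-2w/(r^2F)$. For $\Lambda\le0$, with $r_h$ the positive zero of $F$, we take
\begin{equation}\label{wz}
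w=\int_{r_h}^r\frac{F-2}{2r^2}\,\dd r,\qquad z=2\int_r^\infty\frac{w\,\dd r}{r^2F}.
\end{equation}
Both functions are smooth at $r_h$. From now on $s=\sin^2\theta$. The physical fields are
\begin{equation}\label{solution}
\begin{split}
\dd s^2={}&-N^2\dd t^2+\frac{\alpha\,\dd r^2}{N^2}+r^2\big[1+\epsilon(A_0+A_1s)\big]\dd\theta^2\\
&+r^2s\big[1+\epsilon(A_0+A_2s)\big]\Big(\dd\phi-\frac{2\M a}{r^3}\dd t\Big)^2,
\qquad B=b\sqrt{\frac\alpha2}\;\dd t\wedge\dd r,
\end{split}
\end{equation}
with
\begin{equation}\label{functions}
\begin{gathered}
N^2=F+\epsilon\left[\frac{2\M}{r^3}-s\left(\frac{F(1-F)}{r^2}+F'w\right)\right],\qquad A_0=\frac1{r^2}-\frac\Lambda3-2z,\\
A_1=\frac\Lambda3-\frac1{r^2}-\frac{2w}{r}+4z,\qquad A_2=\frac{2\M}{r^3}-\frac{2w}{r}+2z .
\end{gathered}
\end{equation}

Three variations are left: those of $\varpi$, of $\chi$, and $\delta e^0\propto e^3$. Their equations are odd in $a$, as the reflection $\phi\to-\phi$ shows, so they need to be checked only at first order.
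\begin{itemize}
\item The $\varpi$ equation is $\gamma\,(r^4\varpi')'=0$.
\item The $\chi$ equation holds because $\chi=0$ and $H=0$.
\item The variation $\delta e^0\propto e^3$ changes neither $T_P$ nor the volume element, while $T_Q=0$ and $H=0$. It yields the $(0,3)$ frame component of the Einstein tensor of $h$, which is proportional to $(r^4\varpi')'$.
\end{itemize}
All three are satisfied. When $\lambda=1/2$ we have $\epsilon=0$, the metric $\hat h$ is exactly Schwarzschild--(anti--)de Sitter, and none of these steps involves a truncation. We have proved the following.

\medskip
\noindent\textit{For every $\lambda<1$ and $\Lambda\le0$, the fields \eqref{solution} solve all the field equations up to terms of order $a^3$. For $\lambda=1/2$ they solve them exactly, for every $a$.}
\medskip

The coefficient of $s$ in $N^2$ has a double zero at $r_h$. To this order, the horizon therefore lies at constant $r$ and has constant surface gravity and angular velocity. The axis is regular because $A_0$ is common to both angular terms. The first--order part of Eq.~\eqref{solution} is the solution of Ref.~\cite{LWW}.

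\subsection{For $\Lambda=0$}

We set $\M=1$ and $x=1/r$. Equation \eqref{wz} gives $w=-F(3+2x)/8$ and $z=-x(3+x)/4$, so that
\begin{equation}\label{flat}
\begin{gathered}
N^2=F+\epsilon\left(2x^3+\tfrac34x^2F^2s\right),\qquad A_0=\tfrac32x+\tfrac32x^2,\\
A_1=-\tfrac94x-3x^2-x^3,\qquad A_2=-\tfrac34x-\tfrac32x^2+x^3 .
\end{gathered}
\end{equation}

\subsubsection{All orders in the spin}

At higher orders the ansatz \eqref{restricted} is no longer imposed, and the whole two--form takes part. We must first specify the boundary conditions. Let $\D$ be the space of smooth functions on $[2,\infty)$ with $(r\partial_r)^ju\in L^2(\dd r)$ for all $j\geq 0$. Its elements are $o(r^{-1/2})$, and it is closed under products. By Hardy's inequalities it is preserved by
\begin{equation}\label{hardy}
u\mapsto\frac1r\int_2^ru\,\dd r,\qquad u\mapsto\int_r^\infty\frac{u}{r}\,\dd r .
\end{equation}

A formal power series in $a$ for $(g,B)$, starting with the static solution, is called \textit{admissible} if its coefficients have three properties.
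\begin{enumerate}
\item[(i)] They are stationary, axisymmetric, circular and equatorially symmetric, and each contains finitely many spherical harmonics.
\item[(ii)] In the corotating angle $\phi-at/4$, they extend smoothly to the Kruskal extension of the static metric, including the bifurcation sphere. This fixes the surface gravity and the angular velocity of the horizon.
\item[(iii)] In the original angle $\phi$, their orthonormal components at every order $a^n$, $n\ge1$, decay like elements of $\D$.
\end{enumerate}

\noindent\textit{For $\Lambda=0$ and $0\neq\lambda<1/2$, the field equations have an admissible solution, and it is unique up to coordinate transformations. Through second order it is given by Eqs.~\eqref{solution} and \eqref{flat}, after shifts of $r$ and $\M$ by constants of order $a^2$.}
\medskip

The two shifts restore the position and the surface gravity of the horizon, and they make Eq.~\eqref{solution} admissible. For the induction, suppose that the equations hold modulo $a^n$. The leading coefficient of the residual is the same tensor in the two angles of (ii) and (iii), since the change of components is $1+O(a)$. It is therefore regular at the horizon and satisfies (i). Each term of the field equations contains two derivatives or a factor $\sigma$, so $r^2$ times the residual is in $\D$. By diffeomorphism invariance, the residual annihilates pure gauge perturbations of the static solution.

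The norm constraint fixes the component of the $n$th correction to $B$ along the static field. The corresponding component of the two--form equation fixes the $n$th correction to $\sigma$. What remains is the linearization of Eq.~\eqref{master} about the static solution, with a source that has the properties just listed.

We show below that this problem has a regular decaying solution, unique up to gauge. We add it to the series in the basis $\dd t,\dd r,\dd\theta,\dd\phi-a\eta(r)\dd t/4$, where $\eta=1$ near the horizon and $\eta=0$ far away. This preserves admissibility and completes the induction. Uniqueness follows by examining the first order at which two solutions differ.

The linear problem splits into axial harmonics of odd $l$ and polar harmonics of even $l$. We write $L=l(l+1)$ and $Y_l=P_l(\cos\theta)$, and we use the time $\bar t$, in which the background $h$ is the standard Schwarzschild metric.

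\medskip
\noindent\textit{Axial sector.} Let $\mathcal X=\sin\theta\,\partial_\theta Y_l\,\dd\phi$, whose curl on the unit sphere is $-LY_l$. With $\hat e^A$ a coframe on that sphere, the general perturbation is
\[
e^0=\sqrt{\alpha F}\Big(\dd\bar t+\frac{r^2q}{F}\mathcal X\Big),\quad
e^A=r\big[\hat e^A+(p+q)\mathcal X^A\dd\bar t\,\big],\quad
\chi=-\frac{\alpha bL\,v}{\sqrt2\,r^2}Y_l .
\]
It is regular if $p,q,v$ are smooth and $p=q=0$ at $r=2$. It decays if $rp,\,rq,\,v/r^2\in\D$. Putting $\Pi=q+Fv'/r^2$, we find
\begin{gather*}
\delta h_{\bar tA}=r^2p\,\mathcal X_A,\qquad |T_P|^2=\frac{r^2(p'+q')^2}{\alpha^2}|\mathcal X|^2,\\
|T_Q|^2=-\frac{\alpha q^2L^2Y_l^2}{F},\qquad \frac{H^2}6=\frac{\alpha b^2\Pi^2L^2Y_l^2}{2F}.
\end{gather*}
On the background, $(Q-P)^{\mu\nu}R_{\mu\nu}=-2\lambda/(\alpha r^2)$. We use $\oint L^2Y_l^2=L\oint|\mathcal X|^2$ and the Einstein--Hilbert Lagrangian of Hartle's frame--dragging equation \cite{Hartle}. Up to a positive constant, the quadratic action is the radial integral of
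\begin{equation}\label{odd}
r^4p'^2+(L-2)\frac{r^2p^2}{F}-\frac{\lambda^2}{\alpha^2}r^4(p'+q')^2-L\left[\frac{r^2}{F}\big(\lambda^2q^2+\alpha b^2\Pi^2\big)+\frac{4\alpha\lambda^2v^2}{r^4}\right].
\end{equation}
For $l\geq2$ this is the static limit of the action of Ref.~\cite{Yu}, in different variables and with a different normalization of $H^2$.

The form \eqref{odd} is indefinite. However, pairing $(p,q,v)$ with $(p,-q,-v)$ in the associated bilinear form gives the integral of
\begin{equation}\label{coercive}
\frac\gamma\alpha r^4p'^2+\frac{\lambda^2}{\alpha^2}r^4q'^2+(L-2)\frac{r^2p^2}{F}+L\left[\frac{r^2}{F}\big(\lambda^2q^2+\alpha b^2\Pi^2\big)+\frac{4\alpha\lambda^2v^2}{r^4}\right],
\end{equation}
which is positive for $0\neq\lambda<1/2$. We use it as a squared norm on the triples for which $p$ and $q$ vanish at both ends. Hardy's inequality $\int r^2p^2/F\le C\int r^4p'^2$ shows that the source is a bounded functional, also for $l=1$. The Lax--Milgram theorem then gives a unique solution of finite norm.

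The Euler--Lagrange equations express $p''$ and $q''$ through $p'$, $q'$, $p/F$, $q/F$ and $\Pi/F$, and they express $\Pi'$ through $v$. Their coefficients and sources are smooth at $r=2$. In addition, $v'=r^2(\Pi-q)/F$. Near the horizon $\Pi$ is thus in the Sobolev space $H^1$, and finiteness of $\int\Pi^2/F$ forces $\Pi(2)=0$.

Division by $F$ maps the functions of $H^{k+1}$ that vanish at $r=2$ into $H^k$. Hence $p,q,\Pi\in H^{k+1}$ implies $v\in H^{k+1}$ and then $p,q,\Pi\in H^{k+2}$. The solution is smooth at the horizon. At infinity the equations are asymptotically of Euler type, and repeated differentiation gives the decay of all derivatives.

\medskip
\noindent\textit{Polar sector, $l\ge2$.} The usual transformation to the Regge--Wheeler gauge \cite{RW} is algebraic in the perturbation and its derivative, and it preserves regularity and decay. We may thus take
\[
\delta h=2Y_l\left(-Fu_0\,\dd\bar t^{\,2}+u_1\,\dd r^2/F+r^2u_2\,\dd\Omega^2\right),\qquad e^1\propto\dd r+y\,\dd Y_l .
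\]
Regularity requires $u_0=u_1$ and $y=0$ at $r=2$. Decay requires $u_0,u_1,u_2,y/r\in\D$.

Both twists vanish at linear order. The only addition to the Einstein--Hilbert action comes from $H^2$, and it is proportional to $\int\zeta^2\dd r$ with $\zeta=y'-u_0-u_1$. The $y$ equation therefore prescribes $\zeta'$, with $r\zeta'\in\D$. By Eq.~\eqref{hardy} it determines a unique $\zeta\in\D$. Once $h$ is known, $y=\int_2^r(\zeta+u_0+u_1)\,\dd r$ is regular and decaying.

We move $\zeta$ to the source and obtain $\delta R_{\mu\nu}(h)=S_{\mu\nu}$. Here $S_{\mu\nu}$ is regular, $r^2$ times its orthonormal components lie in $\D$, and its trace reverse is conserved because the $y$ equation already holds. Write $S^t{}_t=-S_1Y_l/r^2$ and $S_{rA}=-S_3D_AY_l$, and let the trace--free part of $S_{AB}$ be that of $-S_2D_AD_BY_l$. With $\Delta=r(r-2)$, the three corresponding equations are
\begin{gather}
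(\Delta u_0')'+(u_0-u_1+2u_2)'-Lu_0=S_1,\label{ea}\\
u_0+u_1=S_2,\qquad (u_0+u_2)'+\frac{u_0-u_1}{\Delta}-\frac{u_0+u_1}{r}=S_3 .\label{eb}
\end{gather}
For $U=(u_0-u_1)/2$ they give
\begin{equation}\label{U}
(\Delta U')'-\Big(L+\frac4\Delta\Big)U=S_4\equiv S_1-\tfrac12(\Delta S_2')'+\tfrac L2S_2+S_2'-2S_3-\frac{2S_2}{r}.
\end{equation}
This operator is negative definite and $S_4\in\D$. There is hence a unique solution of finite energy, and it decays as required.

Its exponents at the horizon are $\pm1$, so a logarithm would appear unless $S_4(2)=0$. The angular component of the conservation law reads
\begin{equation}\label{cons}
(\Delta S_3)'=\Big(\frac L2-1\Big)S_2-\frac{r^2}{2Y_l}\big(S^t{}_t+S^r{}_r\big).
\end{equation}
At $r=2$ regularity gives $S^t{}_t=S^r{}_r$, and Eq.~\eqref{cons} becomes $S_1+(L/2-1)S_2-2S_3=0$. This is precisely $S_4(2)=0$.

The substitution $U=\Delta\tilde U$ now turns Eq.~\eqref{U} into
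\[
(\Delta^3\tilde U')'=\Delta^2\big[(L-6)\tilde U+S_4/\Delta\big].
\]
Integrating from $r=2$ gives a Volterra equation with a smooth solution for each value of $\tilde U(2)$. The other homogeneous solution has $U\sim1/\Delta$ and infinite energy. Thus $U$ is smooth and vanishes at the horizon. Equation \eqref{eb} then determines $u_0$ and $u_1$, and it determines $u_2\in\D$ by integration from infinity.

Two components of the equations remain. The residual $\rho_{\mu\nu}=\delta R_{\mu\nu}-S_{\mu\nu}$ obeys the same conservation law as $S_{\mu\nu}$. The angular component gives $\rho^r{}_r=0$, and the radial one gives $(r^2\rho^A{}_A)'=0$. A constant in $\D$ is zero, so the residual vanishes.

\medskip
\noindent\textit{Polar sector, $l=0$.} There is no $y$. A radial gauge transformation with parameter $\int_2^r(u_0+u_1)\,\dd r$ sets $u_1=-u_0$. Equation \eqref{ea} and the difference of the $tt$ and $rr$ equations become
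\[
\big(r^2(Fu_0)'\big)'+2u_2'=S_1,\qquad (ru_2)''=\frac{r\,(S^t{}_t-S^r{}_r)}{2F}.
\]
The right side of the second equation is smooth, and it determines $u_2\in\D$ up to a term $c_0/r$. Regularity requires $Fu_0$ to have a double zero at $r=2$, so the first equation determines $u_0$. The limit of $Fu_0$ at infinity is finite and affine in $c_0$, with slope $\int_2^\infty Fr^{-2}\dd r=1/4$. Exactly one $c_0$ makes it vanish, and then $u_0\in\D$ by Eq.~\eqref{hardy}. The angular equation follows from the conservation law as before. This completes the proof.

\subsubsection{Photon sphere and shadows}

We now use the metric \eqref{solution} and keep terms through $a^2$. For a photon of unit energy, let
\[
L_z=p_\phi,\qquad J^2=p_\theta^2+\frac{L_z^2}{s},\qquad c=\frac{L_z}J,\qquad \bar s=\frac{1+c^2}2,\qquad N_0^2=F+2\epsilon x^3 .
\]
Here $\bar s$ is the mean of $s$ along a great circle. Multiplying $g^{\mu\nu}p_\mu p_\nu=0$ by $r^2N_0^2/N^2$ gives
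\begin{equation}\label{ham}
\mathcal K=\frac{r^2N_0^2}{\alpha}p_r^2-\V+\epsilon(s-\bar s)W=0,
\end{equation}
where
\begin{align}
W&=\tfrac32+\tfrac14J^2\,(9x+9x^2+10x^3),\nonumber\\
\V&=\frac{r^2(1-2aL_zx^3)^2}{N_0^2}-J^2(1-\epsilon A_0)+\epsilon L_z^2(A_2-A_1)-\epsilon\bar sW .\label{V}
\end{align}
We expand about $r=3$ and set $J^2=27$ in the second--order terms. The position and the value of the minimum of $\V$ are
\begin{align}
r_c&=3-\tfrac29aL_z-\tfrac4{243}a^2L_z^2-\tfrac1{48}\epsilon\,(25-7c^2),\label{rc}\\
\V_c&=27-J^2-4aL_z-\tfrac8{27}a^2L_z^2-\epsilon\left(\tfrac72-\tfrac16L_z^2\right).\label{Vc}
\end{align}

The static photon sphere is a compact normally hyperbolic invariant manifold. It persists for small $a$, together with its stable and unstable manifolds \cite{Fenichel}. The edge of the shadow is made of the rays that approach it when traced backwards. Because of the last term in Eq.~\eqref{ham}, $J$ is not conserved along them, so we use Melnikov's method \cite{Melnikov}.

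The function $\mathcal S=r^2N_0^2p_r^2/\alpha-\V+\V_c$ Poisson--commutes with the sum of the first two terms of $\mathcal K$, and it depends on $J$ only at order $\epsilon$. Along a ray, therefore, $\dd\mathcal S=-\epsilon(s-\bar s)\,\dd W$. It has a double zero at $(r,p_r)=(r_c,0)$, so it is $O(\epsilon^2)$ on the trapped orbits. At a distant observer, $W=3/2$ and $\mathcal K=0$ gives $\mathcal S=\V_c-\tfrac32\epsilon(s-\bar s)$. The edge is thus
\begin{equation}\label{edge}
\V_c=\epsilon\left[\tfrac32(s-\bar s)\big|_{x=0}+\int_0^{1/3}(s-\bar s)\frac{\dd W}{\dd x}\,\dd x\right],
\end{equation}
where the integral follows the critical ray of the static metric.

Let $\sqrt\alpha\,\tau$ be the angle swept by that ray from the observer. Then $(\dd x/\dd\tau)^2=1/27-x^2+2x^3$ and $x(0)=0$, with solution
\[
x=\frac13-\frac12\,\mathrm{sech}^2\frac{\tau+\tau_0}{2},\qquad e^{-\tau_0}=2-\sqrt3,\qquad
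\frac{\dd x}{\dd\tau}=2\sum_{n\ge1}(-1)^{n-1}n^2e^{-n(\tau+\tau_0)} .
\]
For an observer at inclination $\theta_o$, the celestial coordinates are $X=-L_z/\sin\theta_o$ and $Y=p_\theta$, so $J^2=X^2+Y^2$. Put $Z=Y\sin\theta_o/J+i\cos\theta_o$. Along the ray, $\cos\theta=\mathrm{Im}(Ze^{i\sqrt\alpha\tau})$, and hence $s-\bar s=\frac12\mathrm{Re}(Z^2e^{2i\sqrt\alpha\tau})$. Equation \eqref{edge} becomes
\begin{equation}\label{edge2}
\V_c=\frac\epsilon2\,\mathrm{Re}\,(IZ^2),\qquad I=\frac32+\int_0^\infty\frac{\dd W}{\dd\tau}\,e^{2i\sqrt\alpha\tau}\dd\tau .
\end{equation}

To evaluate $I$, we use the orbit equation to write
\[
W=\Big(\frac{\dd^2}{\dd\tau^2}+4\alpha\Big)\Big[\tfrac{27}4x^2+\big(\tfrac{81}4+9\lambda\big)x\Big]+18\lambda(3+2\lambda)\,x+1 .
\]
The first part contributes only boundary terms at $\tau=0$, and we obtain
\begin{equation}\label{I}
I=1+i\sqrt{3\alpha}\left(\tfrac92+2\lambda\right)+36\lambda(3+2\lambda)\sum_{n\ge1}\frac{(-1)^{n-1}n^2(2-\sqrt3)^n}{n-2i\sqrt\alpha}.
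\end{equation}
By Eq.~\eqref{Vc}, the condition \eqref{edge2} is quadratic in $X$ and $Y$. Completing the squares and restoring $\M$ gives the result.

\medskip
\noindent\textit{Through second order in the spin, the shadow is an ellipse with horizontal and vertical semiaxes}
\begin{equation}\label{axes}
\begin{split}
\mathcal R_X^2&=27\M^2-a^2\left[4\sin^2\theta_o+\frac\gamma2\left(7-9\sin^2\theta_o-\cos^2\theta_o\,\mathrm{Re}\,I\right)\right],\\
\mathcal R_Y^2&=27\M^2+a^2\left[4\sin^2\theta_o-\frac\gamma2\left(7-\cos2\theta_o\,\mathrm{Re}\,I\right)\right],
\end{split}
\end{equation}
\textit{centered at $X=2a\sin\theta_o$ and $Y=\gamma a^2\sin2\theta_o\,\mathrm{Im}\,I/(12\sqrt3\,\M)$.}
\medskip

For $\lambda=0$ these are the Kerr values, $\mathcal R_X^2=27M^2-3a^2$ and $\mathcal R_Y^2=27M^2-3a^2\cos^2\theta_o$. The vertical offset is then just the change of screen origin produced by $w(\infty)\neq0$. For $a=0$ we recover the radius $3\sqrt3(1-\lambda)M$ of Ref.~\cite{ARH}, with the observer's redshift factor included.

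In the static shadow, $\lambda$ can be absorbed into the mass. With rotation it appears in the shape:
\begin{equation}\label{flattening}
\frac{\mathcal R_Y^2-\mathcal R_X^2}{a^2\sin^2\theta_o}=8-\frac\gamma2\,(9+\mathrm{Re}\,I)\approx3+4.48\,\lambda\qquad(|\lambda|\ll1).
\end{equation}
The number follows from the real part of the series in Eq.~\eqref{I}, which is approximately $0.00970$ at $\lambda=0$. At fixed $a/\M$, a small positive $\lambda$ thus flattens the shadow. The second--order metric is essential here, since dropping the $\epsilon$ terms of Eq.~\eqref{solution} would give $8$ instead of $3$.

\subsubsection{Quasinormal modes}

As in Ref.~\cite{ARH}, we consider a massless test scalar, $\Box\Phi=0$, with $\Phi=e^{-i\omega t}\sum_l\psi_l(r)Y_{lm}$. At first order in $a$ the multipoles do not mix. At second order $l$ couples to $l\pm2$, which changes a nondegenerate frequency only at order $a^4$ \cite{Pani}. It is therefore enough to project the equation on $Y_{lm}$.

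The required averages over the sphere are
\[
\bar s=\oint s|Y_{lm}|^2=\frac{2(L-1+m^2)}{4L-3},\qquad \oint s|\partial_\theta Y_{lm}|^2=(L-3)\bar s+2-m^2 .
\]
The second follows by integrating by parts, since the Laplacian of $s$ on the sphere is $4-6s$. With $K_\pm=A_0+\bar s\,[\tfrac12(A_1+A_2)\pm\tfrac34x^2F]$, the radial equation for every $l$ and $m$ is
\begin{equation}\label{radial}
\begin{split}
\frac1\alpha\Big[r^2N_0^2(1+\epsilon K_+)\psi'\Big]'&+\frac{r^2(1+\epsilon K_-)}{N_0^2}\,(\omega-2amx^3)^2\,\psi\\
&=\Big\{L+\frac\epsilon2(A_2-A_1)\big[(L-3)\bar s+2-2m^2\big]\Big\}\psi .
\end{split}
\end{equation}

For large $l$, put $J=(l+\frac12)/\omega$ and $L_z=m/\omega$, so that $c=m/(l+\frac12)$. After division by $1+\epsilon K_+$, the leading part of Eq.~\eqref{radial} is $r^2N_0^2\psi''/\alpha+\omega^2\V\psi=0$, with $\V$ as in Eq.~\eqref{V}. The leading WKB condition \cite{SW} fixes the real part of $\omega$ by $\V_c=0$. It fixes the imaginary part by
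\[
\mathrm{Im}\,\omega=-\Big(n+\frac12\Big)\frac{\sqrt{2r^2N_0^2\V''/\alpha}\,\big|_{r_c}}{\omega^{-1}\partial_\omega(\omega^2\V_c)} ,
\]
where the derivative is taken at fixed $l$ and $m$ before setting $J^2=27$. Equations \eqref{V} and \eqref{rc} give
\begin{align*}
\sqrt{2r^2N_0^2\V''}\,\Big|_{r_c}&=6\sqrt3\left[1-\tfrac2{27}aL_z-\tfrac1{108}\epsilon\,(35+3c^2)\right],\\
\omega^{-1}\partial_\omega(\omega^2\V_c)&=54\left[1-\tfrac2{27}aL_z-\tfrac1{108}\epsilon\,(27+3c^2)\right].
\end{align*}
The dependence on $L_z$ and $c$ cancels in the ratio. Restoring $\M$, the eikonal spectrum through second order in the spin is
\begin{equation}\label{qnm}
\begin{split}
\mathrm{Re}\,\omega&=\frac{l+\frac12}{3\sqrt3\,\M}\left[1+\frac{2ac}{3\sqrt3\,\M}+\frac{a^2}{108\M^2}\Big(24c^2+\gamma(7-9c^2)\Big)\right],\\
\mathrm{Im}\,\omega&=-\frac{n+\frac12}{3\sqrt{3\alpha}\,\M}\left[1-\frac{2\gamma a^2}{27\M^2}\right].
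\end{split}
\end{equation}

For $\lambda=0$ this is the small--spin expansion of the eikonal Kerr spectrum \cite{YangKerr}. To compare with Ref.~\cite{ARH}, the frequencies must be divided by $\sqrt\alpha$. For $a=0$, $M=1$, $\lambda=0.1$, $l=2$ and $n=0$, the formula gives $0.5635-0.1188i$, against the tabulated $0.5680-0.1195i$.

Since $\dd\gamma/\dd\lambda=-1/\alpha^2$, both factors in $|\mathrm{Im}\,\omega|$ grow with $\lambda$ at fixed $M$ and $a/\M$. The trend found in Ref.~\cite{ARH} is thus reinforced by slow rotation. Rotation itself lengthens the life of the modes for $\lambda<1/2$ and shortens it for $\lambda>1/2$.

\subsection{With a negative cosmological constant}

For $\Lambda<0$, the solution is given by Eqs.~\eqref{solution} and \eqref{functions} with
\begin{equation}
w=\left[\frac1{2r}+\frac{\M}{2r^2}-\frac{\Lambda r}{6}\right]_{r_h}^{r},
\end{equation}
and the integral defining $z$ converges, with $z=O(r^{-2})$. At infinity, $N^2/F\to1$ and $(A_0,A_1,A_2)\to(-1,2,1)\Lambda/3$. In the angle $\theta-\frac16\epsilon\Lambda\sin\theta\cos\theta$, the limiting angular metric is the round one. The rotating solution therefore has the same conformal boundary as the static one through second order.

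\section{Conclusion}

We have constructed the rotating counterpart of the Kalb--Ramond black hole from the field equations of the metric theory. Through second order in the spin it is known in closed form for all $\lambda<1$ and $\Lambda\le0$, and its second--order terms are controlled by $\gamma=(1-2\lambda)/(1-\lambda)$. At $\lambda=1/2$ it is exact. For $\Lambda=0$ and $0\neq\lambda<1/2$, it is the beginning of a unique admissible series that solves the equations at every order. The shadow is the ellipse \eqref{axes}, and the scalar modes obey Eq.~\eqref{radial}, with the eikonal spectrum \eqref{qnm}.

We have not proved that the series converges. We have also not treated $\Lambda>0$, or a smooth potential in place of the Lagrange multiplier. The stability of the rotating solution under coupled perturbations is a separate question, which the ghost of Ref.~\cite{Yu} makes important.

\end{document}
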